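\documentclass[onecolumn,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Matching Conditions for Braneworlds: Arbitrary Torsion in Lovelock-Cartan Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the geometry on the two sides of a brane with torsion fixes its stress tensor. The brane is the thin limit of smooth walls with bounded torsion, and the bulk obeys any Lovelock-Cartan theory. We assume no symmetry and no ansatz for the torsion discontinuity. For Einstein-Gauss-Bonnet gravity, in any dimension, we prove that all timelike walls without concentrated spin obey the same matching conditions, and we obtain them in closed form. They include a quadratic continuity condition on the brane torsion, and they differ in general both from the torsionless conditions and from those given by linear interpolation of the connection. The result is sharp in two directions. It fails in every theory of cubic or higher order in the curvature. Moreover, in every theory beyond Einstein-Cartan, a wall with internal spin can have any prescribed stress tensor, with the exterior geometry and the net spin held fixed. As an application, we show that the Randall-Sundrum relation between the brane tensions holds for all spinless walls, while walls with zero net spin and arbitrarily weak torsion can violate it.
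\end{abstract}
\maketitle

\section{Introduction}

Models with large or warped extra dimensions describe the observed universe as a thin wall in a higher-dimensional bulk \cite{RS}. They are predictive because of the Israel-Darmois conditions \cite{Israel}: the jump of the geometry across the wall fixes its stress tensor, whatever the interior of the wall may be. Torsion puts this property in question. So does the fact that, in five or more dimensions, the Einstein-Cartan action is only the first member of the Lovelock-Cartan family \cite{MZ}. The next member contains the Gauss-Bonnet term and admits torsion even in vacuum \cite{CGW}.

Hoff da Silva and da Rocha \cite{HR} found that the Israel-Darmois conditions keep their form in an Einstein-Cartan bulk when the torsion discontinuity is orthogonal to the brane. Their effective brane equations and their expansion of the black string area are built on this result. Khakshournia and Mansouri \cite{KM} pointed out that the ansatz of \cite{HR} does not respect the antisymmetry of the torsion, and with another ansatz they obtained a nonsymmetric Israel condition. Other treatments of Einstein-Cartan junctions are \cite{Bressange,GTW,MF,AC}. There are also extensions to $f(R)$ gravity with torsion \cite{VCC} and to bi-scalar Poincar\'e gauge gravity \cite{CT}.

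Without torsion, the Gauss-Bonnet matching conditions are those of Davis \cite{Davis} and of Gravanis and Willison \cite{GW03}, and they do not depend on the wall profile \cite{DG}. Recent work covers general metric theories \cite{Senovilla}, and it justifies linear interpolation for spherical shells in Lovelock and quasi-topological gravity \cite{BCHMV}. The work closest to ours is that of Gravanis and Willison \cite{GW09}; see also \cite{Willison}. They ask when the thin limits of the action and of the field equations are unambiguous, and they study first-order gravity with torsion by homotopy in the space of connections.

We answer the question about the field equations for Lovelock-Cartan branes with bounded torsion. Let $k$ be the order of the theory in the curvature. Call a wall \emph{spinless} if the integral of the absolute value of its spin density tends to zero with its thickness. For $k=1$ the known conditions hold for all walls. We prove the following three statements, which to our knowledge are new.
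\begin{enumerate}
\item[(A)] For $k=2$, every timelike spinless wall obeys Eqs.~(\ref{first}) and (\ref{second}) below, whatever the torsion inside it and on its faces.
\item[(B)] For every theory with $k\geq3$, there are two spinless walls with the same exterior and different stress tensors.
\item[(C)] For every theory with $k\geq2$ and every exterior, walls with internal spin realize all surface stress tensors, at one and the same net spin.
\end{enumerate}

The paper runs as follows. Section II fixes the algebra and the field equations. In Section III we define the thin limit and recover the Einstein-Cartan conditions. That Section is preparatory, and we claim no priority for it. Statements (A) and (B) are derived in Section IV, and (C) in Section V. In Section VI we apply them to the Randall-Sundrum sum rule.

\section{Preliminaries}

\subsection{Multivector-valued forms}

Let the bulk have dimension $N\geq5$, and let $V$ be $N$-dimensional Minkowski space, with mostly plus signature and orthonormal basis $v_a$. We write $\Omega^{p,q}$ for the $p$-forms with values in $\bigwedge^qV$. Juxtaposition denotes the product $(\alpha\otimes u)(\beta\otimes w)=(\alpha\wedge\beta)\otimes(u\wedge w)$, so that
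\begin{equation}
XY=(-1)^{pp'+qq'}YX,\qquad X\in\Omega^{p,q},\quad Y\in\Omega^{p',q'}.
\end{equation}
The vielbein is $e=e^av_a\in\Omega^{1,1}$. A Lorentz connection $\omega$, with exterior covariant derivative $D$, has torsion $T=De\in\Omega^{2,1}$ and curvature $R=\frac12R^{ab}v_av_b\in\Omega^{2,2}$. Elements of $\Omega^{2,2}$ commute with everything, and those of $\Omega^{1,1}$ commute with one another. Elements of $\Omega^{1,2}$ anticommute with one another and commute with $T$.

A bivector acts on $V$ by $[uw,z]=u\langle w,z\rangle-w\langle u,z\rangle$, and on $\bigwedge V$ as a derivation. The action on $\bigwedge^NV$ is zero. Inside a bracket, form parts are multiplied in the order written. For $\theta\in\Omega^{1,2}$, both $D$ and $[\theta,\cdot\,]$ obey the Leibniz rule with sign $(-1)^p$. The bracket of two elements of $\Omega^{1,2}$ is symmetric.

Contraction with the vielbein defines
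\begin{equation}
\Delta:\Omega^{p,q}\to\Omega^{p+1,q-1},\qquad
\Delta(\alpha\otimes u)=(e^a\wedge\alpha)\otimes(v_a\lrcorner\,u).
\end{equation}
It obeys the Leibniz rule with sign $(-1)^{p+q}$, and it satisfies $\Delta e=0$ and $\Delta\theta=[\theta,e]$. Under $\omega\to\omega+\theta$,
\begin{equation}\label{shift}
D\to D+[\theta,\cdot\,],\qquad
R\to R+D\theta+\tfrac12[\theta,\theta],\qquad
T\to T+\Delta\theta .
\end{equation}

\subsection{Lovelock-Cartan field equations}

Identifying $\bigwedge^NV$ with $\mathbb{R}$, the Lagrangian of order $k\geq1$ is
\begin{equation}
F(R,e)=\sum_{j=0}^{k}c_j\,R^j\,e^{N-2j},\qquad c_k\neq0,\quad 2k<N .
\end{equation}
Einstein's normalization is $c_1^{-1}=8\pi G\,(N-2)!$, and $c_2$ multiplies the Gauss-Bonnet term. Subscripts on $F$ denote derivatives of this polynomial in its two commuting variables. Since $DR=0$, we have $\delta F=\delta e\,F_e+\delta\omega\,TF_{eR}+d(\delta\omega\,F_R)$. The field equations are therefore
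\begin{equation}\label{eom}
F_e=\cT,\qquad TF_{eR}=\cS,
\end{equation}
where $\cT$ and $\cS$ are the canonical energy-momentum and spin currents of matter.

\subsection{Decomposition on a timelike hypersurface}

Pull all forms back to a timelike hypersurface with unit normal $\nu$, so that $e=e^iv_i$ with $v_i\perp\nu$. Let $\omega_0$ be the Levi-Civita connection of the induced metric, extended by $D_0\nu=0$. It satisfies $D_0e=0$, and we call its curvature $R_0$. Any connection can be written as
\begin{equation}\label{split}
\omega=\omega_0+\theta,\qquad \theta=C+K\nu,\qquad
C=\tfrac12C^{ij}{}_{l}\,e^lv_iv_j,\qquad K=K^i{}_j\,e^jv_i .
\end{equation}
Here $C$ is the intrinsic contortion, and $K_{ij}$ is the extrinsic curvature of $\omega$, which need not be symmetric. The torsion is
\begin{equation}
T=\Delta\theta=C^{i}{}_{jl}\,e^le^j\,v_i+K_{ij}\,e^ie^j\,\nu .
\end{equation}
Intrinsic contortion and intrinsic torsion determine each other. Hence $\Delta:\Omega^{1,2}\to\Omega^{2,1}$ is onto, and its kernel consists of the forms $B=B^i{}_je^jv_i\nu$ with $B_{ij}=B_{ji}$. We call these \emph{bending forms}.

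For $\Pi\in\Omega^{N-3,N-1}$ and $Y\in\Omega^{1,2}$ the product $\Pi Y$ vanishes by degree, so $(\Delta\Pi)Y=-\Pi\,\Delta Y$. Multiplication into the top degree $\Omega^{N-1,N}$ is a perfect pairing. It follows that
\begin{equation}\label{inj}
\Delta\ \text{is injective on }\Omega^{N-3,N-1},\ \text{and its image is the annihilator of the bending forms.}
\end{equation}
We fix a pointwise left inverse $P$ of this map, depending smoothly on $e$.

\section{Junction conditions}

We work locally, on $\Sigma\times(-1,1)$ with coordinates $(x,y)$, where the brane $\Sigma=\{y=0\}$ is a contractible coordinate patch. An \emph{exterior} consists of fields $(e^\pm,\omega^\pm)$ on $\pm y\geq0$, smooth up to $\Sigma$, with $e^+=e^-$ on $\Sigma$. The jump of $\omega$ is unrestricted. Jumps are denoted by $\jp{\cdot}$, and a prime denotes $\partial_y$.

A \emph{wall} is a family of smooth fields $(e_\eps,\omega_\eps)$ which agrees with the exterior for $|y|\geq\eps$ and satisfies
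\begin{equation}
e_\eps,\ e_\eps',\ \omega_\eps=O(1).
\end{equation}
The symbol $O(\cdot)$ bounds a quantity and each of its $x$-derivatives on compact sets, uniformly in $\eps$. Thus the torsion is bounded, and nothing is assumed about $\omega_\eps'$. The sources of the wall are given by Eq.~(\ref{eom}). From now on we drop the label $\eps$.

The only unbounded part of the curvature is $dy\,\omega'$. So the only unbounded parts of the sources are $dy\,t$ and $dy\,\varsigma$, where $t=\iota_{\partial_y}\cT$ and $\varsigma=\iota_{\partial_y}\cS$ satisfy
\begin{equation}\label{dens}
t=\omega'F_{eR}+O(1),\qquad \varsigma=\omega'\,TF_{eRR}+O(1).
\end{equation}
Here and below, forms are pulled back to the slices of constant $y$. The surface energy-momentum and the net spin are the distributional limits
\begin{equation}
\tau=\lim_{\eps\to0}\int_{-\eps}^{\eps}t\,dy,\qquad
\sigma=\lim_{\eps\to0}\int_{-\eps}^{\eps}\varsigma\,dy .
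\end{equation}
The wall is \emph{spinless} if $\int_{-\eps}^{\eps}|\varsigma|\,dy\to0$ in $L^1_{\rm loc}(\Sigma)$. This holds if $\cS=0$, and more generally if $\cS$ stays bounded.

On a timelike brane, the components $S^j{}_a$ of the stress tensor are read off by pairing $\tau$ with a test form $X\in\Omega^{1,1}$:
\begin{equation}\label{X}
X=A^i{}_j\,e^jv_i+\xi_j\,e^j\nu,\qquad
\tau X=-\big(S^j{}_iA^i{}_j+S^j{}_\nu\,\xi_j\big)\frac{\nu\,e^{N-1}}{(N-1)!},
\end{equation}
with $\nu$ pointing towards $y>0$.

For $k=1$ every wall is spinless, and $F_{eR}$ does not involve $\omega$. Equation (\ref{dens}) integrates to $\tau=(N-2)c_1\jp{\theta}e^{N-3}$, that is,
\begin{equation}\label{EC}
8\pi G\,S^j{}_i=\jp{K^l{}_l}\,\delta^j_i-\jp{K^j{}_i},\qquad
8\pi G\,S^j{}_\nu=\jp{C^{jl}{}_l}.
\end{equation}
The torsion jump assumed in \cite{HR} has zero pullback, so $\jp{C}=0$ and $\jp{K_{ij}}$ is symmetric. The jump assumed in \cite{KM} gives only $\jp{C}=0$. Both matching conditions are thus cases of Eq.~(\ref{EC}).

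For the constructions below we use walls with a \emph{profile}, meaning that $\omega=\gamma(x,y/\eps)+r$ with $r=O(\eps)$ and $r'=O(1)$. Every piecewise smooth path $\gamma(s)$ from $\omega^-|_{y=0}$ to $\omega^+|_{y=0}$ is the profile of a wall. To see this, reparametrize it over $[-1,1]$ so that it is smooth and constant near the ends, extend the exterior fields smoothly across $\Sigma$, and set
\begin{equation}\label{smooth}
e=\chi e^++(1-\chi)e^-,\qquad
r=\chi\,(\omega^+-\omega^+|_{y=0})+(1-\chi)(\omega^--\omega^-|_{y=0}),
\end{equation}
where $\chi(y/\eps)$ is a smooth step. For a wall with a profile, Eq.~(\ref{dens}) gives
\begin{equation}\label{line}
\tau=\int\dot\gamma\,F_{eR}\,ds,\qquad \sigma=\int\dot\gamma\,TF_{eRR}\,ds,
\end{equation}
where $R$ and $T$ are those of $\gamma(s)$ on $\Sigma$, at fixed $e$. The wall is spinless exactly when the second integrand vanishes identically. We write $\tau_{\rm lin}$ and $\sigma_{\rm lin}$ for the values on the straight path.

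To compare paths, take a two-parameter family of connections $\omega(u,s)$ on $\Sigma$, with derivatives $\omega_u$ and $\omega_s$. The Leibniz rules give $\omega_sD\omega_u-\omega_uD\omega_s=D(\omega_u\omega_s)$ and $\omega_s\Delta\omega_u-\omega_u\Delta\omega_s=\Delta(\omega_u\omega_s)$. By Eq.~(\ref{shift}) and Green's theorem, the loop bounding the family contributes
\begin{align}
\tau_{\rm loop}&=\iint D(\omega_u\omega_s)\,F_{eRR}\,du\,ds,\label{st1}\\
\sigma_{\rm loop}&=\iint\Big(\Delta(\omega_u\omega_s)\,F_{eRR}+T\,D(\omega_u\omega_s)\,F_{eRRR}\Big)du\,ds.\label{st2}
\end{align}
This is the homotopy argument of \cite{GW09,Willison}, applied to the field equations. If $C$ is constant over the family, both $\omega_u$ and $\omega_s$ contain $\nu$, and their product is zero. All profiles with constant intrinsic torsion therefore give $\tau_{\rm lin}$ and $\sigma_{\rm lin}$. This includes the torsionless theory. We now let the intrinsic torsion vary.

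\section{Torsion influence on spinless branes}

\subsection{The Gauss-Bonnet case}

Let $k=2$ and let $\Sigma$ be timelike. Put $m=N-4$ and $E=e^{N-5}$. Consider an arbitrary wall, with or without a profile, and a compactly supported test form $X$ independent of $y$. For small $\eps$ all slices in the wall are timelike, and we use Eqs.~(\ref{split}) and (\ref{X}) on each of them. The objects $\omega_0$, $P$, $\nu$, $A$ and $\xi$ are built from $X$, $e$ and the $x$-derivatives of $e$, so their $y$-derivatives are $O(1)$. Writing $\simeq$ for equality up to $O(1)$, Eq.~(\ref{dens}) becomes
\begin{align}
t&\simeq(N-2)c_1\,\theta'e^{N-3}+mc_2\,\theta'\big(2R_0+2D_0\theta+[\theta,\theta]\big)E,\label{t2}\\
\varsigma&\simeq2mc_2\,\theta'TE.\label{s2}
\end{align}
The terms of Eq.~(\ref{t2}) containing $D_0\theta$ and $[\theta,\theta]$ are not total $y$-derivatives. We show that each differs from one by an expression linear in $\varsigma$.

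For the quadratic term, the Leibniz rules give
\begin{align}
2\theta'(D_0\theta)E&\simeq\big(\theta(D_0\theta)E\big)'+D_0(\theta\theta'E),\label{q1}\\
\Delta(\theta\theta'E)&=(\theta'\Delta\theta-\theta\Delta\theta')E\simeq2\theta'TE-(\theta TE)'.\label{q2}
\end{align}
The form $\theta\theta'E$ lies in $\Omega^{N-3,N-1}$, so by (\ref{inj}) we recover it on applying $P$ to Eq.~(\ref{q2}). Substitution in Eq.~(\ref{q1}) yields
\begin{equation}\label{quad}
2mc_2\,\theta'(D_0\theta)E\simeq mc_2\big(\theta(D_0\theta)E-D_0P(\theta TE)\big)'+D_0P\varsigma .
\end{equation}

For the cubic term, take $Y\in\Omega^{1,2}$ with $Y=O(1)$. The variation of the top-degree form $\Theta=\theta'[\theta,\theta]e^m$ under $\theta\to\theta+Y$ is
\[
W(Y)=\big(Y'[\theta,\theta]+2\theta'[\theta,Y]\big)e^m
\simeq\big(Y[\theta,\theta]e^m\big)'+2[\theta,Y\theta']\,e^m .
\]
Since $Y\theta'e^m$ takes values in $\bigwedge^NV$, we have $0=[\theta,Y\theta'e^m]=[\theta,Y\theta']e^m+mY\theta'TE$. Therefore
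\begin{equation}\label{W}
W(Y)\simeq\big(Y[\theta,\theta]e^m\big)'-2m\,Y\theta'TE,\qquad W(\theta)=3\Theta .
\end{equation}

Next we trade the variation $X$ of the vielbein for a variation of $\theta$, as in the Belinfante-Rosenfeld construction. Let $\iota_i$ be the interior product with the frame dual to $e^i$, and define the derivation
\begin{equation}
\delta_X=A^i{}_j\,e^j\,\iota_i+[\,\xi^j\nu v_j,\ \cdot\ ].
\end{equation}
It is a linear transformation of the form indices plus a Lorentz transformation. It respects products and brackets, it sends $e$ to $X$, and it acts on the top degree as multiplication by $\tr A$. Applying it to $\Theta$ gives
\[
(\tr A)\,\Theta\simeq W(\delta_X\theta)+m\,\theta'[\theta,\theta]EX .
\]
Set
\begin{equation}\label{Z}
Z=\delta_X\theta-\tfrac13(\tr A)\,\theta
=A^i{}_j\,e^j\,\iota_i\theta+[\xi^j\nu v_j,\theta]-\tfrac13A^i{}_i\,\theta .
\end{equation}
Then $m\,\theta'[\theta,\theta]EX\simeq-W(Z)$, and Eqs.~(\ref{W}) and (\ref{s2}) give
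\begin{equation}\label{cub}
mc_2\,\theta'[\theta,\theta]EX\simeq-c_2\big(Z[\theta,\theta]e^m\big)'+Z\varsigma .
\end{equation}

Inserting Eqs.~(\ref{quad}) and (\ref{cub}) into Eq.~(\ref{t2}), we obtain an identity valid for every wall:
\begin{equation}\label{master}
tX\simeq\Big(\Phi(X)-mc_2\big(D_0P(\theta TE)\big)X\Big)'+Z\varsigma+(D_0P\varsigma)X,
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(X)=(N-2)c_1\,\theta\,e^{N-3}X+mc_2\,\theta\,(2R_0+D_0\theta)\,EX-c_2\,Z[\theta,\theta]\,e^m .
\end{equation}

Now let the wall be spinless, and integrate Eq.~(\ref{master}) over $\Sigma\times[-\eps,\eps]$. The bounded remainder contributes $O(\eps)$. After $D_0$ is moved onto $X$ by parts, the last two terms are products of $\varsigma$ with bounded, compactly supported forms. Their integrals tend to zero, and only the jump of the total derivative is left.

There is also a constraint. Multiply Eq.~(\ref{q2}) by a bending form $B$ whose components $B_{ij}$ are compactly supported and independent of $y$. The left side vanishes by (\ref{inj}), and the same integration gives $\jp{\theta TE}B=0$. Hence $\jp{\theta TE}$ lies in the image of $\Delta$, and $P\jp{\theta TE}$ does not depend on the choice of $P$. Since $B$ contains $\nu$, only $C$ and the intrinsic torsion enter $\theta TEB$. This product is a nonzero constant multiple of $Q^i{}_jB^j{}_i\,\nu e^{N-1}$, where, with all indices tangential,
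\begin{equation}
Q^i{}_j=\delta^{\,i\,p\,q\,r}_{\,j\,a\,b\,c}\;C^{ab}{}_p\,T^c{}_{qr}.
\end{equation}
We have arrived at the main result.

\medskip
\noindent\textbf{Result A.} \emph{Let $k=2$. For every timelike spinless wall,}
\begin{equation}\label{first}
\jp{Q_{(ij)}}=0 .
\end{equation}
\emph{Equivalently, the algebraic equation $\Delta\Pi=\jp{\theta TE}$ has a solution $\Pi\in\Omega^{N-3,N-1}$, which is then unique. The limit $\tau$ exists, and for every test form $X$ it satisfies}
\begin{equation}\label{second}
\boxed{\ \tau X=\jp{\Phi(X)}-(N-4)\,c_2\,(D_0\Pi)\,X\ }
\end{equation}
\emph{with $\Phi$ and $Z$ given by Eqs.~(\ref{Phi}) and (\ref{Z}). In particular, the stress tensor depends only on the induced metric and on the one-sided values of $K$ and $C$.}
\medskip

Two special cases show the content of Eq.~(\ref{second}). Since all spinless walls agree, we may evaluate it on any convenient spinless path.

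First, let $C=0$ on both faces. On the straight path both $\dot\gamma$ and $T$ contain $\nu$, so that path is spinless. Using $[K\nu,K\nu]=-K^2$, we find
\begin{equation}\label{davis}
\tau=\tau_K:=\jp{K\nu\big((N-2)c_1e^{N-3}+2mc_2(R_0-\tfrac16K^2)E\big)}.
\end{equation}
For symmetric $K_{ij}$ this is the condition of \cite{Davis,GW03}. It therefore holds for spinless walls with any amount of bounded internal torsion.

Second, take $N=5$ and $\theta^\pm=C+B^\pm$, with bending forms $B^\pm$ and $C=\zeta\,v_1v_2$ for some 1-form $\zeta$. The pulled-back torsion is continuous, so the hypothesis of \cite{HR} on the pullback is met. We have $C\Delta C=C[C,B^\pm]=[C,C]=0$. A spinless path is obtained by scaling $C$ to zero, moving from $B^-$ to $B^+$, and restoring $C$. Equation (\ref{line}) gives
\begin{equation}
\tau=\tau_K+2c_2\,C\,\jp{D_0B+\tfrac12[B,B]}.
\end{equation}
So even continuous torsion changes the matching condition, through a coupling to the jump of the bulk curvature. The straight path gives instead $\tau_{\rm lin}=\tau_K+2c_2\jp{B}D_0C$ and $\sigma_{\rm lin}=2c_2\jp{B}\Delta C$. Linear interpolation thus describes a spinning wall in general, and it gives the wrong stress tensor for a spinless one.

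\subsection{Higher orders}

Let $k\geq3$. We construct two spinless profiles with the same ends and different $\tau$. There are two cases.

\emph{The case $c_2=0$.} Let $\Sigma$ be a coordinate ball in de Sitter space, with $R_0=\frac12H^2e^2$. The path $\theta=z\,e\nu$, $-H\leq z\leq H$, has $T=0$, so it is spinless. Its curvature is $R=\frac12(H^2-z^2)e^2$, and both of its ends are flat connections.

On a ball the ends can be written as $g_\pm^{-1}dg_\pm$, with $g_\pm(0)=1$. The maps $x\mapsto g_\pm(ux)$, $0\leq u\leq1$, join both of them to the trivial connection through flat connections. This gives a second path with the same ends. It is spinless because $F_{eRR}(0,e)=2(N-4)c_2e^{N-5}=0$. The Einstein term contributes equally to the two paths, so their stress forms differ by
\begin{equation}
\sum_{j=3}^kj(N-2j)\,2^{1-j}c_j\left(\int_{-H}^H(H^2-z^2)^{j-1}dz\right)e\,\nu\,e^{N-3}.
\end{equation}
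The coefficient is a polynomial in $H$ of degree $2k-1$. It is nonzero for all but finitely many $H$.

\emph{The case $c_2\neq0$.} Let $q\geq3$ be the least index with $c_q\neq0$. Take $\Sigma$ in $\mathbb{R}^{1,3}\times M$, where $M$ is the product of $q-2$ surfaces of constant curvatures $l_1,\dots,l_{q-2}$ and a flat factor of dimension $N-2q-1$. Write $e=f+h$, where $f=\sum_{i=0}^3dx^iv_i$ and $h$ is the vielbein of $M$. Since $R_0^{q-1}=0$, only $c_2$ and $c_q$ contribute to
\[
F_{eRR}(R_0,h)=U_2+U_q .
\]
Here $U_2=2(N-4)c_2h^{N-5}$, and $U_q$ is a nonzero multiple of $l_1\cdots l_{q-2}\,h^{N-5}$. Choose the curvatures so that $U_q=-U_2$. The form $J=F_{eeRR}(R_0,h)$ is then nonzero, because
\[
hJ=(N-5)U_2+(N-2q-1)U_q=(2q-4)U_2 .
\]
Consider $\theta=z_1\theta_1+z_2\theta_2+z_3\theta_3$, with $z_a$ constant on $\Sigma$ and
\begin{align*}
\theta_1&=dx^0\,v_1\nu, & \Delta\theta_1&=-dx^0dx^1\,\nu,\\
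\theta_2&=dx^2\,v_0v_3, & \Delta\theta_2&=dx^2dx^3\,v_0+dx^2dx^0\,v_3,\\
\theta_3&=dx^1\,v_2v_3, & \Delta\theta_3&=dx^1dx^3\,v_2-dx^1dx^2\,v_3 .
\end{align*}
On this family $R=R_0+\frac12[\theta,\theta]$. Hence $F_{eRR}$ equals $fJ$ plus terms containing at least two of $dx^0,\dots,dx^3$. The latter terms drop out of $\dot\gamma TF_{eRR}$ and of Eq.~(\ref{st1}), where three of these forms are already present.

Each nonzero monomial in $\theta_a\Delta\theta_b$ omits exactly one $dx^i$ and, by inspection, contains the corresponding $v_i$. Thus $(\theta_a\Delta\theta_b)f=0$ for all $a,b$, and every path in the family is spinless.

Take the loop which goes from $0$ to $\theta_3$, runs around the unit square in $(z_1,z_2)$ at $z_3=1$, and returns to $0$. The form $\theta_1\theta_2f$ is proportional to $v_0v_1v_2v_3\nu$, which $[\theta,\cdot\,]$ annihilates. So $[\theta,\theta_1\theta_2]f=-\theta_1\theta_2\Delta\theta$, and Eq.~(\ref{st1}) gives
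\begin{equation}
\tau=-\theta_1\theta_2(\Delta\theta_3)\,J=\pm\,dx^0dx^1dx^2dx^3\,v_0v_1v_2v_3\nu\,J\neq0 .
\end{equation}
The constant path has the same ends and has $\tau=0$. Together with Eq.~(\ref{EC}) and Result A, the two cases prove the following.

\medskip
\noindent\textbf{Result B.} \emph{In a Lovelock-Cartan theory of order $k$, the exterior determines the stress tensor of every timelike spinless wall if and only if $k\leq2$.}

\section{Branes with internal spin}

One might expect the net spin $\sigma$ to supply the missing information when the wall is not spinless. We now show that it does not. The dependence of singular products on a path is familiar from shock waves \cite{DLM}, and the use of repeated small loops is borrowed from nonholonomic control \cite{SL}. What must be established here is which pairs $(\tau,\sigma)$ the loops can reach.

Let $k\geq2$. The exterior and the causal character of $\Sigma$ are arbitrary. Fix $\theta,\alpha,\beta\in\Omega^{1,2}$ and a real number $z$. Let $L_z$ be the loop which goes straight from $\omega^+$ to $\omega^++z\theta$, runs around the parallelogram $\omega^++z\theta+u\alpha+s\beta$, $0\leq u,s\leq1$, and returns along the first segment.

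By Eq.~(\ref{shift}), $D$ and $T$ have degree one in $z$, and $R$ has degree two. Equations (\ref{st1}) and (\ref{st2}) then show that $\sigma(L_z)$ is a polynomial in $z$ of degree at most $2k-4$, whereas
\[
\tau(L_z)=k(k-1)(N-2k)\,2^{2-k}c_k\,z^{2k-3}\,[\theta,\alpha\beta]\,[\theta,\theta]^{k-2}e^{n}+\text{lower powers of }z,
\]
with $n=N-2k-1$. For $z=0,1,\dots,2k-3$, traverse $L_z$ a number $(-1)^{z+1}\binom{2k-3}{z}$ of times, a negative number meaning the reverse orientation. This takes the finite difference of order $2k-3$, which removes all lower powers. The composite loop has
\begin{equation}\label{comp}
\sigma_{\rm loop}=0,\qquad
\tau_{\rm loop}=a_k\,[\theta,\alpha\beta]\,[\theta,\theta]^{k-2}e^{n},\qquad
a_k=(2k-3)!\,k(k-1)(N-2k)\,2^{2-k}c_k .
\end{equation}
No derivatives remain, and the result is linear in $\alpha$ over smooth functions. We show in two steps that such forms generate all of $\Omega^{N-2,N-1}$.

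\emph{The forms $[\theta,\alpha\beta][\theta,\theta]^{k-2}$ generate $\Omega^{2k-1,2k}$.} Choose distinct coordinate differentials $\eta^1,\dots,\eta^{2k-1}$ and distinct vectors $u_1,\dots,u_{2k}$ of an orthonormal basis of $V$. As $2k<N$, the basis contains a further vector $w$. Put
\begin{equation}\label{choice}
U=\sum_{i=1}^{2k-3}\eta^iu_i,\qquad \theta=Uw,\qquad
\alpha=\eta^{2k-2}u_{2k-2}u_{2k-1},\qquad \beta=\eta^{2k-1}u_{2k}w .
\end{equation}
Then $[\theta,\theta]=-\langle w,w\rangle U^2$ and $[\theta,w]=\langle w,w\rangle U$, while $[\theta,\cdot\,]$ annihilates $u_{2k-2}$, $u_{2k-1}$ and $u_{2k}$. Consequently
\[
[\theta,\alpha\beta][\theta,\theta]^{k-2}=\pm(2k-3)!\;\eta^1\cdots\eta^{2k-1}\,u_1\cdots u_{2k},
\]
and every basis monomial arises in this way.

\emph{Multiplication by $e^n$ maps $\Omega^{2k-1,2k}$ onto $\Omega^{N-2,N-1}$.} Put $w_i=e(\partial_i)$ for $1\leq i\leq N-1$, and complete these vectors to a basis with $w_N$. Then $e=\sum_ip_i$, where the elements $p_i=dx^iw_i$ (no sum) commute and square to zero. A basis monomial of the target omits one $dx^i$ and one $w_a$.

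If $a\neq i$, the monomial contains at least $N-3\geq n$ factors $p_j$. Delete $n$ of them. Multiplication by $e^n$ restores the monomial, with coefficient $\pm n!$. If $a=i$, the monomial is $\mu_i=w_N\prod_{j\neq i}p_j$. For each set $I$ of $n+1$ indices,
\[
\Big(w_N\prod_{j\notin I}p_j\Big)e^n=n!\sum_{i\in I}\mu_i .
\]
Since $1\leq n+1<N-1$, differences of these sums give every $\mu_i-\mu_j$. One further sum then gives each $\mu_i$. This proves surjectivity.

Appending finitely many loops (\ref{comp}) to the straight path, and smoothing as in Eq.~(\ref{smooth}), we conclude as follows.

\medskip
\noindent\textbf{Result C.} \emph{Let $k\geq2$. For every exterior and every smooth $\tau_*\in\Omega^{N-2,N-1}$ on $\Sigma$, there is a wall with $\tau=\tau_*$ and $\sigma=\sigma_{\rm lin}$. If the exterior is torsionless, this wall has $\sigma=0$.}
\medskip

The last assertion holds because $T$ is affine along the straight path.

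For a timelike brane with torsionless exterior, the torsion in the wall can also be made arbitrarily weak. Complete the interpolation of $e$ in $-\eps<y<0$ and use its Levi-Civita connection there. By Section III this half contributes $\tau_{\rm lin}$. Place the loops in $0<y<\eps$. Now divide $\theta$, $\alpha$ and $\beta$ by an integer $b$, and repeat each composite loop $b^{2k-1}$ times. Equation (\ref{comp}) is homogeneous of degree $2k-1$, so $\tau$ is unchanged. On compact sets the torsion is bounded by a constant times $1/b$, uniformly in $\eps$.

For $k=2$, Eq.~(\ref{master}) identifies the origin of the additional stress. For a closed profile with $\sigma=0$, it is exactly $\lim\int Z\varsigma\,dy$. This is the coupling of the local spin density to the connection inside the wall, and it can survive when the spin itself integrates to zero.

\section{The sum rule for the brane tensions}

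Take $N=5$, $c_1=1/48\pi G$ and $c_2=\alpha_{\rm GB}/4\pi G$, where $\alpha_{\rm GB}$ is the usual Gauss-Bonnet coupling. Consider the torsionless Randall-Sundrum exterior
\[
ds^2=\exp(-2|y|/\ell)\,\eta_{ij}dx^idx^j+dy^2
\]
on a circle, with flat branes at $y=0$ and $y=y_c$, and with $c_0$ chosen so that the bulk is a vacuum. Across the first brane $\theta=z\,e\nu$, where $z$ goes from $1/\ell$ to $-1/\ell$. Across the second, $z$ goes back. Writing $S^j{}_i=-\lambda\delta^j_i$ and $S^j{}_i=-\tilde\lambda\delta^j_i$ on the two branes, Eqs.~(\ref{davis}) and (\ref{X}) give
\begin{equation}\label{sum}
\lambda=\frac{3}{4\pi G\ell}\Big(1-\frac{4\alpha_{\rm GB}}{3\ell^2}\Big),\qquad
\lambda+\tilde\lambda=0 .
\end{equation}
These are the known torsionless values. The second relation is the sum rule that excludes two positive tensions \cite{RS,GKL}. It was argued in \cite{HR} that torsion on the branes can relax this rule. For torsion confined to the interior of the walls, our results decide the matter.

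If $\alpha_{\rm GB}=0$, Eq.~(\ref{EC}) shows that (\ref{sum}) holds for every wall. If $\alpha_{\rm GB}\neq0$, Result A shows that it holds for every spinless wall, however strong its bounded torsion.

If $\alpha_{\rm GB}\neq0$ and internal spin is allowed, Result C shows that $\lambda$ and $\tilde\lambda$ can be prescribed independently, and in particular both can be positive. The loops are explicit. For a permutation $(a,b,c,d)$ of $(0,1,2,3)$ and a constant $\phi$, take, with no summation,
\[
\theta=\phi\,e^av_av_d,\qquad \alpha=e^bv_bv_c,\qquad \beta=e^c\nu v_d .
\]
The composite loop is $L_1$ followed by $L_0$ reversed. By Eq.~(\ref{comp}), it adds $\pm2c_2\phi\,\nu(e^av_a)(e^bv_b)(e^cv_c)$ to $\tau$. Four such loops, one for each $d$, add any multiple of $\nu\,e\,e\,e$, which is a pure tension. The branes stay flat, their net spin is zero, their torsion is as weak as we please, and the exterior is exactly that of Randall and Sundrum.

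\section{Concluding remarks and outlook}

The insensitivity of the matching conditions to torsion found in \cite{HR} belongs to the Einstein-Cartan action. With a Gauss-Bonnet term, matching conditions still exist for arbitrary bounded torsion if the brane carries no concentrated spin, and they are Eqs.~(\ref{first}) and (\ref{second}). The hypothesis on the spin cannot be weakened to vanishing net spin, and the conclusion does not extend to any higher Lovelock order. In a Gauss-Bonnet bulk, calculations that start from the Israel value of the extrinsic curvature, such as the projected brane equations and the off-brane expansion of a horizon area, should start from Eq.~(\ref{second}) instead. For a spinning brane they require a model of its interior.

These results have definite limits. Equations (\ref{first}) and (\ref{second}) are necessary conditions, and we have not shown that every exterior satisfying (\ref{first}) admits a spinless wall. Result A is proved for timelike branes, and its proof does not apply to null ones. Unbounded torsion, which allows the vielbein to jump \cite{GTW}, is outside our setting.

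Finally, the sources of the walls in Results B and C are defined by the field equations, as in the analysis of cosmic strings by Geroch and Traschen \cite{GT}. We do not derive them from a matter Lagrangian, and we assert no energy condition inside the walls. The walls of Result B have bounded spin density, but we have not shown that it can be made identically zero. It remains open how much of this freedom survives for a given matter model, such as fermions localized on a domain wall.

\end{document}
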